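\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\Delta x}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\sgn}{sgn}

\title[Sharp rates for the particle path scheme]{Sharp convergence rates for the particle path approximation of scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend \O rke's particle path scheme for one-dimensional scalar conservation laws to data that change sign, and determine its worst-case $L^1$ error up to absolute constants. For BV data and a Lipschitz flux $f$, the order of convergence in the initial particle spacing is $1/3$. It is $(1+\alpha)/(3+\alpha)$ when $f'$ is $\alpha$-H\"older at the origin. None of these exponents can be improved, even for the Follow-the-Leader model. The order $1/2$, previously known for nonnegative data when $f'$ is Lipschitz, is optimal for every such flux that is nonlinear on $[0,\infty)$.
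\end{abstract}

\maketitle

\section{Introduction}

Our subject is the particle approximation of the entropy solution of
\begin{equation}\label{eq:cl}
 \partial_t u+\partial_x f(u)=0,\qquad u(0)=u_0 .
\end{equation}
The datum $u_0\in\BV\cap L^1(\R)$ may take both signs. Throughout, $f$ is Lipschitz, vanishes at $0$ and is differentiable there. The velocity $a(u)\coloneqq f(u)/u$, with $a(0)\coloneqq f'(0)$, is then continuous.

Building on the particle paths of \cite{FMO}, \O rke \cite{Orke} introduced the \emph{particle path scheme} for $u_0\ge0$. His main theorem states that the approximation $v$ satisfies
\begin{equation}\label{eq:orke}
 \norm{v(T)-u(T)}_{L^1}\le\norm{v_0-u_0}_{L^1}+2\sqrt{2|u_0|_{\BV}\norm{Av-f(v)}_{L^1(\R\times(0,T))}},
\end{equation}
where $A$ interpolates the particle velocities. When $f'$ is Lipschitz, he deduced convergence of order $1/2$. We show that this order is optimal, that it fails for general Lipschitz fluxes, and what replaces it. We also remove the sign condition, a problem posed in \cite[Section 7]{Orke}.

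Let $\langle p,q\rangle$ be the closed interval between $p$ and $q$. To a pair of states we assign a velocity $V(v_l,v_r)$ and a mass flux $G(v_l,v_r)$. If $v_lv_r\ge0$, then
\begin{equation}\label{eq:V1}
 G\coloneqq0,\qquad V\coloneqq\begin{cases}\min_{\langle v_l,v_r\rangle}a&\text{if }|v_l|\le|v_r|,\\ \max_{\langle v_l,v_r\rangle}a&\text{if }|v_l|\ge|v_r|.\end{cases}
\end{equation}
If $v_lv_r<0$, let $\hat f$ be the envelope of $f$ on $\langle v_l,v_r\rangle$, convex if $v_l<v_r$ and concave if $v_l>v_r$. Then
\begin{equation}\label{eq:V2}
 G\coloneqq\hat f(0),\qquad V\coloneqq\hat f'(0).
\end{equation}
This $V$ is the particle velocity for the Riemann problem found in \cite[Theorem 1.6]{FMO}. The scheme has three steps.

\begin{enumerate}[label=\textbf{Step \arabic*.}]
\item \emph{Initial data.} Choose particles $x_0^1<\dots<x_0^N$. For $1\le i<N$, let $v_0^i$ be the mean of $u_0$ over the \emph{cell} $(x_0^i,x_0^{i+1})$. The two unbounded cells carry $v^0=v^N=0$ at all times.
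\item \emph{Dynamics.} With $\dx^i=x^{i+1}-x^i$, $V^i=V(v^{i-1},v^i)$ and $G^i=G(v^{i-1},v^i)$, solve
\begin{equation}\label{eq:ode}
 \dot x^i=V^i,\qquad \frac{d}{dt}\bigl(\dx^iv^i\bigr)=G^i-G^{i+1}.
\end{equation}
Set $v(x,t)=v_t^i$ on the cell $(x_t^i,x_t^{i+1})$.
\item \emph{Collisions.} When a cell shrinks to a point, delete it, merge its endpoints and continue.
\end{enumerate}

For $u_0\ge0$ all $G^i$ vanish, and this is exactly the scheme of \cite{Orke}. Otherwise $G^i$ is the rate at which masses of opposite sign cancel at the particle $x^i$.

\subsection{Main results}

Let $A$ and $\Gamma$ be the piecewise affine interpolations of $(V^i)$ and $(G^i)$ at the particles, extended by constants. We will see that $\partial_tv+\partial_x(Av+\Gamma)=0$.

The accuracy of the scheme is decided by the behaviour of $f$ near the vacuum state $u=0$. A \emph{modulus} is a nondecreasing function $\omega\colon(0,\infty)\to(0,\infty)$ such that $\omega(s)/s$ is nonincreasing. We put $\omega(0)=0$, and write $f\in\F_\omega$ if
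\[
 |f'(u)-f'(0)|\le\omega(|u|)\qquad\text{for a.e. }u .
\]
The main examples are $\omega(s)=Ks^\alpha$ with $0\le\alpha\le1$. Every flux under consideration is covered by $\alpha=0$ and $K\ge2[f]_\lip$.

Our first result refines \eqref{eq:orke} by allowing cells of low density to be left out of the residual.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $u_0\in\BV\cap L^1(\R)$ and $f\in\F_\omega$. The scheme has a unique solution $v$. Attach to each cell a threshold $\rho^i\in\R$ with $\rho^iv_0^i\ge0$ and $\rho^0=\rho^N=0$, and put $\rho^*=\max_i|\rho^i|$. Let $\Omega\subset\R\times(0,T)$ be the region covered by the cells with $|v_t^i|\ge|\rho^i|$. Then
\begin{equation}\label{eq:main}
\begin{aligned}
 \norm{v(T)-u(T)}_{L^1}\le{}&\norm{v_0-u_0}_{L^1}+2\sqrt{|u_0|_{\BV}\norm{Av+\Gamma-f(v)}_{L^1(\Omega)}}\\
 &+2\sum_{i=1}^{N-1}\dx_0^i\bigl(|\rho^i|-|v_0^i|\bigr)^++4T\omega(\rho^*)\sum_{i=1}^N|\rho^i-\rho^{i-1}|.
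\end{aligned}
\end{equation}
\end{theorem}

Zero thresholds give \eqref{eq:orke}, with a smaller constant and for data of any sign. Thresholds proportional to $v_0^i$ give a rate for every flux.

\begin{corollary}\label{cor:rate}
Suppose also that $|u_0|\le M$, $|u_0|_{\BV}\le B$, and $\dx_0^i\le h$ for $1\le i<N$. Let $\theta$ be the largest number in $(0,1]$ with
\begin{equation}\label{eq:theta}
 T\theta^3\omega(\theta M)\le h .
\end{equation}
Then
\[
 \norm{v(T)-u(T)}_{L^1}\le\norm{u_0}_{L^1(\R\setminus[x_0^1,x_0^N])}+8Bh\theta^{-2}.
\]
In particular, if $\omega(s)=Ks^\alpha$ and $u_0$ is supported in $[x_0^1,x_0^N]$, then
\[
 \norm{v(T)-u(T)}_{L^1}\le8B\max\Bigl\{h,\ (KM^\alpha T)^{\frac2{3+\alpha}}\,h^{\frac{1+\alpha}{3+\alpha}}\Bigr\}.
\]
\end{corollary}

Thus the order is at least $1/3$ for every Lipschitz flux. It is at least $1/2$ as soon as $f'$ satisfies a Lipschitz condition at the single point $0$. The bound is sharp in all of its parameters.

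\begin{theorem}[Optimality]\label{thm:sharp}
Place the particles at consecutive points of $h\mathbb Z$ spanning the support of $u_0$.
\begin{enumerate}[label=(\roman*)]
\item There is an absolute constant $C_0$ with the following property. For every modulus $\omega$, all $T,h,M>0$ and all $B\ge2M$, there are a smooth concave $f\in\F_\omega$ and a compactly supported $u_0$ with $0\le u_0\le M$ and $|u_0|_{\BV}\le B$ such that
\[
 \norm{v(T)-u(T)}_{L^1}\ge C_0^{-1}Bh\theta^{-2}.
\]
\item Let $0\le\alpha\le1$ and $T>0$, and let $\zeta(h)\to0$ as $h\to0$. There are one concave flux $f\in C^{1,\alpha}$ (meaning $C^1$ if $\alpha=0$) and one compactly supported nonnegative $u_0\in\BV$ such that, along a sequence $h\to0$,
\[
 \max_{0\le t\le T}\norm{v(t)-u(t)}_{L^1}\ge\zeta(h)\,h^{\frac{1+\alpha}{3+\alpha}}.
\]
\end{enumerate}
\end{theorem}

For regular fluxes the order $1/2$ is optimal flux by flux, however the particles are placed.

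\begin{theorem}\label{thm:every}
Let $T>0$, let $f'$ be Lipschitz, and suppose that $f$ is not linear on $[0,\infty)$. There is a constant $C$ such that, for every $N$, some $u_0\ge0$ supported in $[-C,C]$ with $|u_0|_{\BV}\le C$ gives
\[
 \norm{v(T)-u(T)}_{L^1}\ge C^{-1}N^{-1/2}
\]
for every choice of $N$ initial particles.
\end{theorem}

\subsection{Illustrative example}

The following heuristic explains the exponent $1/3$; it is made rigorous in Section~\ref{sec:optimal}. Take $f(u)=\min\{u,\rho\}$ with $\rho$ small, and $T=1$. Place a spike of height $1$ behind a square wave that alternates between $\rho$ and $2\rho$ with wavelength $\rho$. The total variation is of order one, and the exact solution leaves the wave unchanged. In the scheme, cells of mass $h$ leave the spike, expand to width about $h/\rho$, and pass through the wave. They smooth it on the scale $\sqrt{h/\rho}$. The wave is erased when this scale reaches $\rho$, that is, when $\rho\approx h^{1/3}$. The error is then of order $\rho$.

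\subsection{Comparison to earlier work}

Convergence of the Follow-the-Leader (FtL) model was proved by Di Francesco and Rosini \cite{DR}, and by another method by Holden and Risebro \cite{HR18}. Marconi, Radici and Stra \cite{MRS} obtained the rate $N^{-1/2}$ for a related particle method with nonlocal velocity, and showed that it is sharp for that method. Di Francesco \cite{DF} recently proved convergence of the scheme \eqref{eq:V1} for locally Lipschitz, non-monotone $a$. Fully discrete versions of FtL are treated in \cite{DFIR}. All these works concern nonnegative densities. We know of no earlier explicit rate for a flux that is only Lipschitz or $C^{1,\alpha}$ with $\alpha<1$.

On a fixed grid, monotone schemes converge with order $1/2$ for every Lipschitz flux \cite{Kuz}, and this is optimal \cite{TT,Sabac}. The smaller exponents found here come from the expansion of cells near vacuum.

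Several of our tools are classical. The system \eqref{eq:ode} is a Godunov scheme on a moving mesh, in the spirit of \cite{HH}. The comparison argument is Kuznetsov's \cite{Kuz}, and the PDE formulation adapts that of \cite{Orke}. The lower bounds use mesh-dependent data, as in \cite{Sabac}, together with a weak BV inequality of the kind familiar from finite volume methods \cite{EGH}. The new ingredient in the upper bound is a truncation whose level is carried along by the cells.

\subsection{Application to traffic modelling}

If $u_0\ge0$ and $f$ is concave, then $V(v_l,v_r)=a(v_r)$ and the scheme is the FtL model. So Theorem~\ref{thm:sharp} is a statement about FtL, and Theorem~\ref{thm:every} covers the Greenshields flux $u(1-u)$, modified for large $|u|$. In traffic models one usually fixes the mass of the cells rather than their length. This changes the exponent when $0<\alpha<1$.

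\begin{corollary}\label{cor:mass}
Let $f\in\F_\omega$ with $\omega(s)=Ks^\alpha$. Let $u_0\ge0$ be supported in $[x_0^1,x_0^N]$, with $x_0^N-x_0^1\le D$ and $|u_0|_{\BV}\le B$. If every cell has mass at most $m\le1$, then
\[
 \norm{v(T)-u(T)}_{L^1}\le C(K,T,B,D)\,m^{\frac1{3-\alpha}} .
\]
The exponent cannot be improved, even for smooth concave fluxes, cells of equal mass, and total mass between $1$ and $2$.
\end{corollary}

\subsection{Outline of the paper}

Section~\ref{sec:prelim} gives the comparison lemma that we use. Sections~\ref{sec:scheme} and~\ref{sec:exist} establish the basic properties of the scheme. The central step is Section~\ref{sec:pde}, which proves an entropy inequality for a truncation of $v$. The upper bounds follow in Section~\ref{sec:rate} and the lower bounds in Section~\ref{sec:optimal}. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

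\subsection{Entropy solutions}

Problem \eqref{eq:cl} has a unique bounded solution $u\in C([0,T];L^1(\R))$ such that
\[
 \partial_t|u-k|+\partial_x\bigl(\sgn(u-k)(f(u)-f(k))\bigr)\le0\qquad\text{for all }k\in\R,
\]
where $\sgn0=0$. It obeys the maximum principle, propagates with speed at most $[f]_\lip$, and satisfies $|u(t)|_{\BV}\le|u_0|_{\BV}$; see \cite{Kru} and \cite[Chapter 2]{HR15}.

\subsection{Kuznetsov's lemma}

We use the following form of the estimates of \cite{Kuz,BP}. We recall the proof in order to fix the constants.

\begin{lemma}\label{lem:kuz}
Let $w\in C([0,T];L^1(\R))$ be bounded, let $R\in L^1(\R\times(0,T))$, and let $\mu$ be a nonnegative measure on $\R\times(0,T)$ of finite mass $\norm\mu$. Suppose that, in distributions and for all $k\in\R$,
\begin{equation}\label{eq:quasi}
 \partial_t|w-k|+\partial_x\bigl(\sgn(w-k)(f(w)+R-f(k))\bigr)\le\mu .
\end{equation}
Then
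\[
 \norm{w(T)-u(T)}_{L^1}\le\norm{w(0)-u_0}_{L^1}+\norm\mu+2\sqrt{|u_0|_{\BV}\norm R_{L^1}}.
\]
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(\R)$ be a probability density, $\phi_\tau$ a mollifier, and $\xi\in C_c^\infty(0,T)$ with $0\le\xi\le1$. Put $k=u(y,s)$ in \eqref{eq:quasi}, and $k=w(x,t)$ in the entropy inequality for $u$. Test both with $\xi(t)\phi(x-y)\phi_\tau(t-s)$, integrate in the remaining variables, and add. The terms containing $f$ cancel. Letting $\tau\to0$ and then $\xi\to1$, we obtain
\[
 I(T)\le I(0)+\norm\mu+\norm{\phi'}_{L^1}\norm R_{L^1},\qquad I(t)\coloneqq\iint|w(x,t)-u(y,t)|\phi(x-y)\,dx\,dy .
\]
The quantity $I(t)$ differs from $\norm{w(t)-u(t)}_{L^1}$ by at most $|u_0|_{\BV}\int|z|\phi(z)\,dz$. Take for $\phi$ mollifications of the uniform density on $(-\eps,\eps)$. Then $\norm{\phi'}_{L^1}\le1/\eps$ and $\int|z|\phi\to\eps/2$. It remains to minimize $\eps|u_0|_{\BV}+\norm R_{L^1}/\eps$ over $\eps$.
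\end{proof}

\section{The scheme}\label{sec:scheme}

\subsection{Conventions}

Replacing $f(u)$ by $f(u)-su$ replaces $V$ by $V-s$ and leaves $G$ unchanged. It therefore translates both $u(t)$ and $v(t)$ by $-st$. In Sections~\ref{sec:scheme}--\ref{sec:rate} we may thus assume that $f'(0)=0$, so that $|f'(u)|$ and $|a(u)|$ are at most $\omega(|u|)$. We write $L=[f]_\lip$.

There are two further symmetries. The reflection $x\mapsto-x$ sends $(f,v_l,v_r,V,G)$ to $(-f,v_r,v_l,-V,-G)$. The reflection $u\mapsto-u$ sends it to $(-f(-\,\cdot\,),-v_l,-v_r,V,-G)$.

After a collision we renumber the remaining particles and cells. A cell keeps its initial data and its threshold, and $N$ denotes the current number of particles.

\subsection{Velocity and mass flux}

For a pair of states let $g(k)\coloneqq f(k)-V(v_l,v_r)k$. This is the flux seen by an observer moving with the particle. At the particle $x^i$ we denote it by $g^i$.

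\begin{lemma}\label{lem:VG}
The functions $V$ and $G$ are well defined and have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $(v_r-v_l)(g(k)-G)\ge0$ for all $k\in\langle v_l,v_r\rangle$.
\item There are $z_l\in\langle0,v_l\rangle$ and $z_r\in\langle0,v_r\rangle$ with $g(z_l)=g(z_r)=G$. Moreover, $|V|\le L$ and $|V|\le\omega(\max\{|v_l|,|v_r|\})$. If $v_lv_r<0$ and $G=0$, then $V=0$.
\item $|g(v_r)-G|\le2\omega(|v_r|)|v_r-v_l|$ and $|g(v_l)-G|\le2\omega(|v_l|)|v_r-v_l|$.
\item $V$ and $G$ are locally Lipschitz on each set where $\sgn v_l$ and $\sgn v_r$ are fixed.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, it suffices to prove the first inequality in (iii). It is trivial if $v_r=0$.

\emph{The case $v_lv_r\ge0$.} Here $g(k)=k(a(k)-V)$, which gives (i). In (ii) take $z_l=z_r=0$. If $p$ and $q$ are not of opposite signs and $|p|\le|q|$, then
\[
 |q|\,|a(q)-a(p)|=|f(q)-f(p)-a(p)(q-p)|\le2\omega(|q|)|q-p| .
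\]
Write $V=a(z)$ with $z\in\langle v_l,v_r\rangle$. Since $\omega(s)/s$ is nonincreasing,
\[
 |g(v_r)|=|v_r|\,|a(v_r)-a(z)|\le2\omega(|v_r|)|v_r-z|,
\]
which gives (iii). Finally, $a$ is locally Lipschitz away from $0$. Hence its minimum and maximum over an interval are locally Lipschitz functions of the nonzero endpoints, and (iv) follows.

\emph{The case $v_lv_r<0$.} We may assume $v_l<0<v_r$, so that $G\le0$. If $G=0$, every supporting line of $\hat f$ at $0$ touches $f$ from below at $0$, and so has slope $f'(0)=0$. Then $V=0$, and we take $z_l=z_r=0$. If $G<0$, then $\hat f$ is affine between two points $z_l<0<z_r$ at which it equals $f$, and $V$ is the slope of this chord. In both cases $G+Vk\le f(k)$ on $[v_l,v_r]$. This proves (i) and (ii). With $s=\max\{|v_l|,v_r\}\le v_r-v_l$, we obtain (iii) from
\[
 |g(v_r)-g(z_r)|\le2\omega(s)v_r\le2\omega(v_r)s .
\]

For (iv), compare $[v_l,v_r]$ with a larger interval $[\tilde v_l,\tilde v_r]$ whose length is greater by $\eps$. Two general intervals are then compared through their union. We have $\tilde G\le G\le0$. If $\tilde G=0$, then $G=0$ and $V=\tilde V=0$. Otherwise $\tilde z_l<0<\tilde z_r$, and at both of these points
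\[
 (G-\tilde G)+(V-\tilde V)k=G-g(k).
\]
By (i), the right side is at most $0$ if $k\in[v_l,v_r]$, and at most $2L\eps$ otherwise. It follows that $0\le G-\tilde G\le2L\eps$ and $|V-\tilde V|\le2L\eps/\min\{|v_l|,v_r\}$.
\end{proof}

\section{Existence and uniqueness of the approximation}\label{sec:exist}

Between collisions, a solution of \eqref{eq:ode} means a locally absolutely continuous solution with $x^1<\dots<x^N$. The second equation in \eqref{eq:ode} is equivalent to
\begin{equation}\label{eq:fluct}
 \dx^i\,\dot v^i=\bigl(G^i-g^i(v^i)\bigr)+\bigl(g^{i+1}(v^i)-G^{i+1}\bigr).
\end{equation}

\begin{proposition}\label{prop:exist}
The scheme has a unique solution, and $v\in C([0,T];L^1(\R))$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item As long as a cell exists, $\sgn v^i_t$ is constant and $\dx_t^i|v_t^i|$ is nonincreasing.
\item For every nondecreasing Lipschitz $\Psi$, the function $t\mapsto|\Psi(v(t))|_{\BV}$ is nonincreasing.
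\item $\min_iv_0^i\le v\le\max_iv_0^i$ and $|v(t)|_{\BV}\le|u_0|_{\BV}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider first any solution before the first collision. By \eqref{eq:fluct} and Lemma~\ref{lem:VG}(ii),
\begin{equation}\label{eq:gronwall}
 |\dot v^i|\le4L|v^i|/\dx^i,
\end{equation}
so signs are preserved. If $v^i>0$, then $G^i\le0\le G^{i+1}$, and if $v^i<0$ the reverse inequalities hold. This gives (i).

By Lemma~\ref{lem:VG}(i) and (iii), the two brackets in \eqref{eq:fluct} are nonnegative multiples of $v^{i-1}-v^i$ and $v^{i+1}-v^i$. Hence $\dot v^i\le0$ at a local maximum of the sequence $(v^i)$, and $\dot v^i\ge0$ at a local minimum. With $s^i=\sgn(v^i-v^{i-1})$, we get for a.e.\ $t$
\[
 \frac d{dt}|\Psi(v)|_{\BV}=\sum_{i=1}^{N-1}(s^i-s^{i+1})\frac d{dt}\Psi(v^i)\le0 .
\]
This is (ii). The bounds on $v$ in (iii) follow by taking $\Psi$ constant on $[\min_iv^i_0,\max_iv_0^i]$ and strictly increasing elsewhere. The bound on the variation follows from $|v_0|_{\BV}\le|u_0|_{\BV}$.

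Since signs are preserved, Lemma~\ref{lem:VG}(iv) and the Cauchy--Lipschitz theorem give a unique maximal solution, on an interval $[0,t_1)$ say. Suppose that $t_1\le T$. The positions have limits at $t_1$ because $|V|\le L$. In each cell whose limiting length is positive, \eqref{eq:gronwall} shows that $v^i$ has a limit of the same sign. By maximality, some cell must therefore collapse at $t_1$. Its density is bounded, so its mass tends to zero, and deleting it keeps $v$ continuous in $L^1$. Deleting terms of a sequence does not increase its variation. We restart from $t_1$, and this can happen at most $N-1$ times.
\end{proof}

\section{PDE formulation}\label{sec:pde}

Fix thresholds as in Theorem~\ref{thm:main}. Call cell $i$ \emph{active} at time $t$ if $|v_t^i|\ge|\rho^i|$, and \emph{frozen} otherwise. Define
\[
 (w,R)\coloneqq\begin{cases}\bigl(v,\ Av+\Gamma-f(v)\bigr)&\text{in active cells},\\(\rho^i,\ 0)&\text{in a frozen cell }i.\end{cases}
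\]
Thus $w^i=\max\{v^i,\rho^i\}$ if $\rho^i>0$, $w^i=\min\{v^i,\rho^i\}$ if $\rho^i<0$, and $w^i=v^i$ if $\rho^i=0$. In particular $w^i$ is locally Lipschitz between collisions, and $w\in C([0,T];L^1(\R))$. We shall see that the entropy which $w$ produces is compensated, up to a small error, by a decrease of $\norm{w-v}_{L^1}$.

\subsection{Approximate continuity equation}

In an active cell, \eqref{eq:ode} gives $\partial_xR=-\dot v^i$. In a frozen cell $w$ is constant and $R=0$. Hence, for a.e.\ $t$,
\begin{equation}\label{eq:inside}
 \partial_tw+\partial_x\bigl(f(w)+R\bigr)=0\qquad\text{inside every cell}.
\end{equation}
Let $F_l^i$ and $F_r^i$ be the left and right limits of $f(w)+R-V^iw$ at $x^i$. Then
\[
 F_r^i=\begin{cases}G^i&\text{if cell $i$ is active},\\ g^i(\rho^i)&\text{if it is frozen},\end{cases}
 \qquad
 F_l^i=\begin{cases}G^i&\text{if cell $i-1$ is active},\\ g^i(\rho^{i-1})&\text{if it is frozen}.\end{cases}
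\]
With zero thresholds $F_l^i=F_r^i$. This is the Rankine--Hugoniot condition, so $v$ is a weak solution of $\partial_tv+\partial_x(Av+\Gamma)=0$.

For general thresholds, multiply \eqref{eq:inside} by $\sgn(w-k)$, which does not depend on $x$ within a cell, and collect the jumps at the particles. Between collisions this gives
\begin{equation}\label{eq:balance}
 \partial_t|w-k|+\partial_x\bigl(\sgn(w-k)(f(w)+R-f(k))\bigr)=\sum_{i=1}^NJ^i(k)\,\delta_{x_t^i},
\end{equation}
where
\[
 J^i(k)\coloneqq\sgn(w^i-k)\bigl(F_r^i-g^i(k)\bigr)-\sgn(w^{i-1}-k)\bigl(F_l^i-g^i(k)\bigr).
\]

Next, put $\sigma^i=\sgn\rho^i$ and
\[
 E(t)\coloneqq\norm{w(t)-v(t)}_{L^1}=\sum_{i=1}^{N-1}\sigma^i\dx^i(w^i-v^i).
\]
By \eqref{eq:inside}, $\frac d{dt}(\dx^iw^i)=F_r^i-F_l^{i+1}$. Subtracting \eqref{eq:ode} and summing, we find for a.e.\ $t$
\begin{equation}\label{eq:E}
 \dot E=\sum_{i=1}^Nd^i,\qquad d^i\coloneqq\sigma^i(F_r^i-G^i)-\sigma^{i-1}(F_l^i-G^i).
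\end{equation}

\subsection{Entropy inequality}

\begin{lemma}\label{lem:key}
At every particle and for every $k\in\R$,
\[
 J^i(k)+d^i\le4\omega(\rho^*)\,|\rho^i-\rho^{i-1}| .
\]
\end{lemma}

\begin{proof}
We drop the index $i$, mark the two adjacent cells by $l$ and $r$, and put $\kappa=2\omega(\rho^*)$. The value $J(k)$ is the mean of the one-sided limits of $J$ at $k$. We may therefore assume that $k\ne w_l,w_r$.

\emph{Both cells are active.} Then $d=0$, and Lemma~\ref{lem:VG}(i) gives
\[
 J(k)=\bigl(\sgn(v_r-k)-\sgn(v_l-k)\bigr)(G-g(k))\le0 .
\]

\emph{Both cells are frozen.} By Lemma~\ref{lem:VG}(ii), $g$ is $\kappa$-Lipschitz on $[-\rho^*,\rho^*]$. So is $z\mapsto\sgn(z-k)(g(z)-g(k))$, and hence $J(k)\le\kappa|\rho_r-\rho_l|$. If $\sigma_l=\sigma_r$, then $d=\sigma_r(g(\rho_r)-g(\rho_l))\le\kappa|\rho_r-\rho_l|$. If $\sigma_l=-\sigma_r$, then
\[
 d=\sigma_r\bigl(g(\rho_r)-g(z_r)\bigr)-\sigma_l\bigl(g(\rho_l)-g(z_l)\bigr)\le\kappa(|\rho_r|+|\rho_l|)=\kappa|\rho_r-\rho_l| .
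\]

\emph{Exactly one cell is frozen.} The claim is invariant under the two reflections of Section~\ref{sec:scheme}. We may thus assume that the right cell is frozen, with $0\le v_r<\rho\coloneqq\rho_r$. Then $d=g(\rho)-G$ and
\begin{equation}\label{eq:J}
 J(k)=\begin{cases}\pm d&\text{if }k\notin\langle v_l,\rho\rangle,\\ 2g(k)-g(\rho)-G&\text{if }\rho<k<v_l,\\ g(\rho)+G-2g(k)&\text{if }v_l<k<\rho.\end{cases}
\end{equation}
If $v_l\ge\rho$, then $g\le G$ on $[v_r,v_l]$. Hence $d\le0$, and $J(k)\le-d$ for all $k$.

Suppose now that $v_l<\rho$. We first check that $V\ge-\omega(\rho)$. If $v_l\ge0$, this is part of Lemma~\ref{lem:VG}(ii). If $v_l<0=v_r$, then $V\ge a(0)=0$. If $v_l<0<v_r$, then either $G=V=0$, or $G<0$ and $V=a(z_r)-G/z_r\ge a(z_r)\ge-\omega(\rho)$. Consequently $g'\le\kappa$ a.e.\ on $[0,\rho]$. Writing $v_l^+=\max\{v_l,0\}$, we obtain
\begin{equation}\label{eq:beta}
 g(\rho)-g(k)\le\beta\coloneqq\kappa(\rho-v_l^+)\qquad\text{for }k\in[v_l^+,\rho].
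\end{equation}
This interval contains a point $k_0$ with $g(k_0)\le G$. Indeed, take $k_0=v_l$ if $v_l>v_r$, a minimizer of $a$ on $[v_l,v_r]$ if $0\le v_l\le v_r$, and $k_0=z_r$ if $v_l<0$. Therefore $d\le\beta$. For $v_l<k<0$ we have $g(k)\ge G$, so the inequality in \eqref{eq:beta} holds for these $k$ as well. Now \eqref{eq:J} gives $J(k)+d\le2\beta$ for all $k$. Since the left cell is active, $\rho_l\in\langle0,v_l\rangle$. Hence $\rho_l\le v_l^+$ and $\beta\le\kappa|\rho_r-\rho_l|$.
\end{proof}

\begin{proposition}\label{prop:entropy}
The pair $(w,R)$ satisfies \eqref{eq:quasi} with a measure $\mu\ge0$ such that
\[
 E(T)+\norm\mu\le E(0)+4T\omega(\rho^*)\sum_{i=1}^N|\rho^i-\rho^{i-1}|,
\]
where the sum runs over the initial particles.
\end{proposition}

\begin{proof}
Put $e^i=4\omega(\rho^*)|\rho^i-\rho^{i-1}|-d^i$, so that $J^i(k)\le e^i$ for all $k$. For large $|k|$ the function $J^i$ takes both values $\pm(F^i_r-F^i_l)$, so $e^i\ge0$. Let $\mu=\sum_ie^i\delta_{x_t^i}\,dt$. By \eqref{eq:balance}, the inequality \eqref{eq:quasi} holds between collisions. It extends across the finitely many collision times because $w$ is continuous in $L^1$. Finally, integrate \eqref{eq:E} in time, noting that $E$ is continuous and that deleting cells does not increase the variation of $(\rho^i)$.
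\end{proof}

\section{Convergence rate}\label{sec:rate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence and uniqueness are in Proposition~\ref{prop:exist}. Applying Lemma~\ref{lem:kuz} to $w$ gives
\[
 \norm{v(T)-u(T)}_{L^1}\le E(T)+E(0)+\norm{v_0-u_0}_{L^1}+\norm\mu+2\sqrt{|u_0|_{\BV}\norm R_{L^1}} .
\]
Now use Proposition~\ref{prop:entropy} and $E(0)=\sum_{i=1}^{N-1}\dx_0^i(|\rho^i|-|v_0^i|)^+$.
\end{proof}

\begin{lemma}\label{lem:residual}
If $\rho^i\neq0$ whenever $v_0^i\ne0$, then
\[
 \norm{Av+\Gamma-f(v)}_{L^1(\Omega)}\le2T|u_0|_{\BV}\max_{i:\,v_0^i\ne0}\dx_0^i|v_0^i|\,\frac{\omega(|\rho^i|)}{|\rho^i|}.
\]
\end{lemma}

\begin{proof}
In an active cell, $R$ is affine with end values $G^i-g^i(v^i)$ and $G^{i+1}-g^{i+1}(v^i)$. It vanishes if $v^i=0$. Otherwise, Lemma~\ref{lem:VG}(iii) gives
\[
 \int_{x^i}^{x^{i+1}}|R|\,dx\le\dx^i|v^i|\,\frac{\omega(|v^i|)}{|v^i|}\bigl(|v^i-v^{i-1}|+|v^{i+1}-v^i|\bigr).
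\]
Here $\dx^i|v^i|\le\dx_0^i|v_0^i|$ and $|v^i|\ge|\rho^i|$. Use the monotonicity of $\omega(s)/s$, sum over $i$, and apply Proposition~\ref{prop:exist}(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Take $\rho^i=\theta v_0^i$. The third term in \eqref{eq:main} vanishes. By \eqref{eq:theta}, the fourth is at most $4T\omega(\theta M)\theta B\le4Bh\theta^{-2}$. By Lemma~\ref{lem:residual}, the second is at most
\[
 2B\sqrt{2Th\,\omega(\theta M)/\theta}\le2\sqrt2\,Bh\theta^{-2}.
\]
On each bounded cell, $\int|v_0-u_0|$ is at most $h$ times the variation of $u_0$ there. Since $1+4+2\sqrt2<8$, the first claim follows. If $\omega(s)=Ks^\alpha$, then $\theta=\min\{1,(h/(KM^\alpha T))^{1/(3+\alpha)}\}$, which gives the second.
\end{proof}

\begin{proof}[Proof of the upper bound in Corollary~\ref{cor:mass}]
Take $\rho^i=\rho\coloneqq m^{1/(3-\alpha)}$ in all bounded cells. The last two terms in \eqref{eq:main} sum to at most $2D\rho+8TK\rho^{1+\alpha}$. By Lemma~\ref{lem:residual}, the second term is at most $2B\sqrt{2TKm\rho^{\alpha-1}}=2B\sqrt{2TK}\,\rho$. If $B_i$ is the variation of $u_0$ in cell $i$, then
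\[
 \norm{v_0-u_0}_{L^1}\le\sum_i\min\{2m,\dx_0^iB_i\}\le\sum_i\sqrt{2m\dx_0^iB_i}\le\sqrt{2mDB}.
\]
Since $\sqrt m\le\rho\le1$, every term is $O(\rho)$.
\end{proof}

\begin{remark}
The order $1/2$ can be restored for every Lipschitz flux by changing the problem so that the vacuum is avoided. Shifts of this kind appear in \cite{FMO,KP}. Let $M=\norm{u_0}_{L^\infty}>0$ and $X>LT$. Apply the scheme to the datum $\tilde u_0=(u_0+2M)\chi_{(-X,X)}$ and the flux $\tilde f(z)=f(\max\{z,M\}-2M)-f(-M)$. This flux lies in $\F_\omega$ with $\omega(s)=Ls/M$. The exact solution at time $T$ equals $u(T)+2M$ for $|x|<X-LT$. By Corollary~\ref{cor:rate}, the error there is at most $24|u_0|_{\BV}\max\{h,\sqrt{3LTh}\}$.
\end{remark}

\section{Optimality}\label{sec:optimal}

In this section $u_0\ge0$, so the mass of each cell is constant. We no longer assume $f'(0)=0$. Particles placed inside a vacuum region have no effect on $v$. Parts of the datum that are separated by vacuum evolve independently, in both $u$ and $v$, until their supports meet.

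\subsection{Numerical dissipation}

For $0<k_1<k_2$ put
\[
 \Pi(z)\coloneqq\min\{\max\{z,k_1\},k_2\},\qquad\eta(z)\coloneqq\int_{k_1}^{k_2}(z-k)^+\,dk .
\]

\begin{lemma}\label{lem:diss}
If $a$ is $C^1$ on $[k_1,k_2]$ with $|a'|\ge\gamma>0$, then
\[
 \frac{k_1\gamma}4\int_0^T\sum_i|\Pi(v_t^i)-\Pi(v_t^{i-1})|^2\,dt\le\int_\R\eta(v_0)-\eta(v(T))\,dx .
\]
\end{lemma}

\begin{proof}
Fix $k>0$, and let $\chi^i=1$ if $v^i>k$ and $\chi^i=0$ otherwise. For a.e.\ $t$,
\[
 \frac d{dt}\int_\R(v-k)^+dx=-k\sum_i\chi^i(V^{i+1}-V^i)=-k\sum_i(\chi^{i-1}-\chi^i)(V^i-a(k)).
\]
By \eqref{eq:V1}, each term of the last sum is nonnegative. It equals $|V^i-a(k)|$ when $k$ lies strictly between $v^{i-1}$ and $v^i$. For any interval $I\subset[k_1,k_2]$ and any constant $V$ we have $\int_I|V-a(k)|\,dk\ge\gamma|I|^2/4$. Integrate in $t$ and $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
The function $a$ is $C^1$ and nonconstant on $(0,\infty)$. Choose $\bar u,\gamma,\eps>0$ such that $|a'|\ge\gamma$ on $[\bar u,\bar u+\eps]$ and $\eps T[f']_\lip\le1/2$. Put $n=\lceil\sqrt N\rceil$, $\lambda=1/(2n)$, $\delta=\eps\lambda$ and $X=2T[f]_\lip+1$. Take
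\[
 u_0(x)=\bar u\,\chi_{[-X,X+1]}(x)+\eps\operatorname{dist}(x,2\lambda\mathbb Z)\,\chi_{[0,1]}(x),
\]
and define $\Pi$ and $\eta$ with $k_1=\bar u$ and $k_2=\bar u+\delta$.

The waves from the ends of the support take values in $[0,\bar u]$ and do not reach the sawtooth by time $T$. On $[0,1]$, the map $Y(y)=y+Tf'(u_0(y))$ satisfies $Y'\ge1/2$, so characteristics do not cross. Thus $u(Y(y),T)=u_0(y)$, and $u(T)\le\bar u$ outside $Y([0,1])$. Changing variables and using $u_0(0)=u_0(1)$ gives $\int\eta(u(T))=\int\eta(u_0)$. By Jensen's inequality, $\int\eta(u_0)\ge\int\eta(v_0)$.

Let $e=\norm{v(T)-u(T)}_{L^1}$. For $0\le j<n$, consider the images under $Y$ of the first and the last quarter of $[2j\lambda,(2j+1)\lambda]$. Both have length at least $\lambda/8$, and the means of $u(T)$ over them differ by at least $\delta/2$. Comparing with the means of $\Pi(v(T))$, we find
\[
 |\Pi(v(T))|_{\BV}\ge n\delta/2-8e/\lambda=\eps/4-8e/\lambda .
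\]
If $e\ge\delta/64$, we are done, since $\delta\ge\eps/(4\sqrt N)$. Otherwise, Proposition~\ref{prop:exist}(ii) gives $|\Pi(v(t))|_{\BV}\ge\eps/8$ for all $t\le T$. There are at most $N$ jumps, so their squares sum to at least $\eps^2/(64N)$. Since $\eta$ is $\delta$-Lipschitz, Lemma~\ref{lem:diss} yields
\[
 \delta e\ge\int\eta(u(T))-\eta(v(T))\,dx\ge\int\eta(v_0)-\eta(v(T))\,dx\ge\frac{\bar u\gamma T\eps^2}{256N}.
\]
As $\delta\le\eps/(2\sqrt N)$, the theorem follows.
\end{proof}

\subsection{Square waves near vacuum}

Let $c>0$, $0<2\rho\le M$ and $\ell=cT$. In this subsection we assume that
\begin{equation}\label{eq:flux}
 f\text{ is concave on }[0,M],\qquad f=c\rho\text{ on }[\rho,M],\qquad f'(0)\le4c .
\end{equation}
Then $V(v_l,v_r)=a(v_r)\in[0,4c]$ for states in $[0,M]$.

\begin{lemma}\label{lem:square}
Let $u_0=M$ on $(-b',0)$, where $Mb'\ge\rho\ell$. On $(0,b)$, let $u_0$ take the values $\rho,2\rho,\rho,\dots$ on consecutive intervals of length $\lambda$. Let $u_0=0$ elsewhere. Suppose that $x_0^1=-b'$, $x_0^N=b$ and $v_0=u_0$. If an open interval $W\subset(0,b)$ contains at most $n$ particles at each time $t\in[T/2,T]$, then
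\[
 \max_{t\le T}\norm{v(t)-u(t)}_{L^1(W)}\ge\frac\rho2\Bigl(|W|-\lambda-8\lambda\sqrt{nD/\ell}\Bigr),\qquad D\coloneqq b+b'+4\ell .
\]
\end{lemma}

\begin{proof}
In the exact solution, the jumps between values in $[\rho,M]$ are stationary. The waves issuing from $b$ have nonnegative speeds. The shock issuing from $-b'$ has speed $c\rho/M$, so it does not pass $0$ by time $T$. Hence $u(t)=u_0$ on $(0,b)$ for all $t\le T$.

Apply Lemma~\ref{lem:diss} with $k_1=\rho$, $k_2=2\rho$ and $\gamma=c/(4\rho)$. Mass is conserved and the support of $v(T)$ has length at most $D$. Therefore
\[
 \int\eta(v_0)-\eta(v(T))\,dx=\int_\rho^{2\rho}\!\!\int\min\{v(T),k\}-\min\{v_0,k\}\,dx\,dk\le2\rho^2D .
\]
So there is a time $t\in[T/2,T]$ at which $\sum_i|\Pi(v^i_t)-\Pi(v^{i-1}_t)|^2\le64\rho^2D/\ell$. By the Cauchy--Schwarz inequality, the variation of $\Pi(v(t))$ on $W$ is at most $8\rho\sqrt{nD/\ell}$. On the other hand, $\Pi(u_0)=u_0$ on $W$, and $|u_0(x+\lambda)-u_0(x)|=\rho$ for a.e.\ $x$ such that $x$ and $x+\lambda$ lie in $W$. Integrating this identity gives
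\[
 \rho(|W|-\lambda)\le2\norm{v(t)-u(t)}_{L^1(W)}+8\lambda\rho\sqrt{nD/\ell}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:block}
Assume \eqref{eq:flux} with $M=p\rho$, where $p$ is a positive multiple of $16$, and let $h=\ell/p^3$. There is a datum $U$ supported in $[-\ell,\ell]$, with $0\le U\le M$ and $|U|_{\BV}=66M$, for which the scheme on the grid $h\mathbb Z$ satisfies
\[
 \max_{t\le T}\norm{v(t)-u(t)}_{L^1}\ge Mp^2h/16 .
\]
\end{lemma}

\begin{proof}
Let $U$ be the datum of Lemma~\ref{lem:square} with $b'=\ell/p=p^2h$, $b=\ell/4$ and $\lambda=b/(64p)=p^2h/256$. Its jumps lie on the grid, and $|U|_{\BV}=2M+64p\rho=66M$.

The velocity of a particle depends only on the cell ahead of it. The particles starting in $[0,b]$ therefore solve the scheme for the datum $U\chi_{(0,b)}$. Their densities stay at most $2\rho$, so their speeds are at least $a(2\rho)=c/2$. By time $T/2$ they have all left $W=(0,b)$. Only the other $n=p^2$ particles can then lie in $W$. Since $D\le5\ell$ and $\lambda(1+8\sqrt5\,p)\le b/2$, Lemma~\ref{lem:square} gives the lower bound $\rho b/4=Mp^2h/16$.
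\end{proof}

\subsection{Proofs of the remaining lower bounds}

Fix a smooth concave function $\psi$ with $\psi(z)=\psi'(0)z$ for $z\le1/2$ and $\psi(z)=1$ for $z\ge1$. Then $0\le\psi'\le2$, and the flux
\[
 f_{c,\rho}(u)\coloneqq c\rho\,\psi(u/\rho)
\]
satisfies \eqref{eq:flux}. The function $|f_{c,\rho}'-f_{c,\rho}'(0)|$ is at most $2c$ and vanishes for $u\le\rho/2$. Since $\omega(\rho/2)\ge\omega(\rho)/2$, it follows that
\begin{equation}\label{eq:class}
 f_{c,\rho}\in\F_\omega\qquad\text{whenever }4c\le\omega(\rho).
\end{equation}
For $0<t\le T$, replacing $f$ by $(t/T)f$ preserves $\F_\omega$ and rescales time in both $u$ and $v$. An error attained at time $t$ for one flux is thus attained at time $T$ for another flux of the same class.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let $\nu=\lfloor B/(2M)\rfloor\ge B/(4M)$. If $\theta>1/528$, take $f=0$ and let $u_0$ consist of $\nu$ translates of $M\chi_{(0,h/2)}$ by distinct multiples of $h$. The error is $\nu Mh/2\ge Bh/8$, which suffices.

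If $\theta\le1/528$, then equality holds in \eqref{eq:theta}, because $\omega$ is continuous on $(0,\infty)$. Let $p$ be the largest multiple of $16$ with $33p\theta\le1$, so that $p\ge1/(66\theta)$. Put $\rho=M/(33p)\ge\theta M$ and $c=p^3h/T$. Then
\[
 c=(p\theta)^3\omega(\theta M)\le\omega(\rho)/4,
\]
and $f_{c,\rho}\in\F_\omega$ by \eqref{eq:class}. Lemma~\ref{lem:block}, applied with height $M/33$, provides a datum of variation $2M$. Let $u_0$ consist of $\nu$ widely separated translates of it along the grid. At some time $t\le T$ the error is at least
\[
 \frac B{4M}\cdot\frac M{33}\cdot\frac{p^2h}{16}\ge C_0^{-1}Bh\theta^{-2}.
\]
Rescaling the flux moves this time to $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Let $M_1=1$. Given $M_j$, put
\[
 \gamma_j=\tfrac1{16}M_j\bigl(2^{-j}M_j^\alpha T\bigr)^{2/(3+\alpha)},
\]
and choose a multiple $p_j$ of $16$ so large that $\zeta(h)\le\gamma_j$ for all $h\le Tp_j^{-3}$. Then set $\rho_j=M_j/p_j$, $c_j=2^{-j}\rho_j^\alpha$ and $M_{j+1}=\rho_j/2$.

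The flux $f=\sum_jf_{c_j,\rho_j}$ is concave and Lipschitz. The derivative of its $j$th term has $C^{0,\alpha}$ norm $O(2^{-j})$, so $f\in C^{1,\alpha}$. On $[0,M_j]$ the terms of index below $j$ are linear. Since $c_{i+1}\le c_i/2$, the remainder $f_j=\sum_{i\ge j}f_{c_i,\rho_i}$ satisfies \eqref{eq:flux} with parameters $\rho_j$, $M_j$ and
\[
 \bar c_j\coloneqq\sum_{i\ge j}c_i\rho_i/\rho_j\in[c_j,2c_j].
\]
Let $\ell_j=\bar c_jT$ and $h_j=\ell_j/p_j^3$, and let $U_j$ be the datum given by Lemma~\ref{lem:block}. The sequence $\ell_j$ is nonincreasing and summable. Choose $y_j\in h_j\mathbb Z$ with $10\ell_j\le y_{j+1}-y_j\le11\ell_j$, and set $u_0=\sum_jU_j(\cdot-y_j)$. This function has compact support and bounded variation.

Run the scheme with $h=h_j$. In both $u_0$ and $v_0$, the $j$th block is separated from the rest by vacuum gaps of length at least $7\ell_j$. In the frame moving with speed $f'(0)$, all waves and particles have nonpositive speed. Those belonging to blocks of index at least $j$ carry values in $[0,M_j]$, so their speed is at least $-4\bar c_j$. The two gaps therefore stay open up to time $T$, and the $j$th block evolves as if it were alone. Up to a translation, it evolves with the flux $f_j$.

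By Lemma~\ref{lem:block} and the inequality $p_j^{3+\alpha}h_j\ge2^{-j}M_j^\alpha T$,
\[
 \max_{t\le T}\norm{v(t)-u(t)}_{L^1}\ge M_jp_j^2h_j/16\ge\gamma_jh_j^{\frac{1+\alpha}{3+\alpha}} .
\]
Finally, $h_j\to0$ and $h_j\le Tp_j^{-3}$, so $\gamma_j\ge\zeta(h_j)$.
\end{proof}

\begin{proof}[Proof of optimality in Corollary~\ref{cor:mass}]
For an integer $p\ge2$ put $\rho=1/p$, $\ell=\rho^\alpha/8$ and $c=\ell/T$. By \eqref{eq:class}, $f_{c,\rho}\in\F_\omega$ with $\omega(s)=s^\alpha/(2T)$. Use the datum of Lemma~\ref{lem:square} with $M=b=b'=1$ and $\lambda=2^{-18}\rho$. Its variation is bounded independently of $p$, and its mass lies between $1$ and $2$. Let
\[
 q=\lfloor2^{-15}\ell/\lambda\rfloor=\lfloor\rho^{\alpha-1}\rfloor\ge1,\qquad m=\rho\lambda/q .
\]
Then $m$ is comparable to $\rho^{3-\alpha}$. The mass of each plateau of $u_0$ is a multiple of $m$, so cells of mass $m$ give $v_0=u_0$.

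Particles starting in $[-1,0]$ move at most $4\ell\le1/2$ and do not enter $W=(1/2,1)$. There are at most $n=2q/\lambda$ other particles. With $D\le3$ we get $8\lambda\sqrt{nD/\ell}\le8\sqrt{6q\lambda/\ell}\le1/8$. By Lemma~\ref{lem:square}, the error is at least $\rho/8$ at some time $t\le T$, and rescaling the flux moves this time to $T$. Since $\rho$ is comparable to $m^{1/(3-\alpha)}$, letting $p\to\infty$ completes the proof.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

The particle path scheme is well posed for BV data of any sign. By Corollary~\ref{cor:rate} and Theorem~\ref{thm:sharp}, its worst-case error over each class $\F_\omega$ is $Bh\theta^{-2}$, up to absolute constants. In particular, the optimal order under the hypotheses of \eqref{eq:orke} is $1/3$.

The examples with order below $1/2$ use fluxes that have affine pieces near the vacuum state. We have not determined the rate for each individual flux outside $C^{1,1}$, and it may be better than the rate of its class. Corollary~\ref{cor:mass} is proved only for nonnegative data. It would also be of interest to know whether the same exponents hold for the fully discrete schemes of \cite{DFIR}.

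\begin{thebibliography}{99}

\bibitem{BP} F.~Bouchut and B.~Perthame. Kru\v zkov's estimates for scalar conservation laws revisited. \emph{Trans. Amer. Math. Soc.} 350 (1998), 2847--2870.

\bibitem{DF} M.~Di Francesco. The Follow-the-Leader scheme with non-monotone velocity. arXiv:2607.28195, 2026.

\bibitem{DFIR} M.~Di Francesco, S.~Fagioli, V.~Iorio and M.~D. Rosini. Fully discrete follow-the-leader approximation of one-dimensional scalar conservation laws with vacuum. arXiv:2602.01145, 2026.

\bibitem{DR} M.~Di Francesco and M.~D. Rosini. Rigorous derivation of nonlinear scalar conservation laws from follow-the-leader type models via many particle limit. \emph{Arch. Ration. Mech. Anal.} 217 (2015), 831--871.

\bibitem{EGH} R.~Eymard, T.~Gallou\"et and R.~Herbin. Finite volume methods. In \emph{Handbook of Numerical Analysis}, Vol.~VII, North-Holland, 2000.

\bibitem{FMO} U.~S. Fjordholm, O.~H. M\ae hlen and M.~C. \O rke. The particle paths of hyperbolic conservation laws. arXiv:2306.10885, 2023.

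\bibitem{HH} A.~Harten and J.~M. Hyman. Self adjusting grid methods for one-dimensional hyperbolic conservation laws. \emph{J. Comput. Phys.} 50 (1983), 235--269.

\bibitem{HR15} H.~Holden and N.~H. Risebro. \emph{Front Tracking for Hyperbolic Conservation Laws}. 2nd ed., Springer, 2015.

\bibitem{HR18} H.~Holden and N.~H. Risebro. Follow-the-Leader models can be viewed as a numerical approximation to the Lighthill--Whitham--Richards model for traffic flow. \emph{Netw. Heterog. Media} 13 (2018), 409--421.

\bibitem{KP} A.~Keimer and L.~Pflug. Nonlocal approximation principle for entropy solutions of scalar conservation laws. arXiv:2605.00635, 2026.

\bibitem{Kru} S.~N. Kru\v zkov. First order quasilinear equations in several independent variables. \emph{Math. USSR Sb.} 10 (1970), 217--243.

\bibitem{Kuz} N.~N. Kuznetsov. Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation. \emph{USSR Comput. Math. Math. Phys.} 16 (1976), 105--119.

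\bibitem{MRS} E.~Marconi, E.~Radici and F.~Stra. Stability of quasi-entropy solutions of non-local scalar conservation laws. arXiv:2211.02450, 2022.

\bibitem{Orke} M.~C. \O rke. Convergence rate for a semidiscrete approximation of scalar conservation laws. arXiv:2504.10951, 2025.

\bibitem{Sabac} F.~\c Sabac. The optimal convergence rate of monotone finite difference methods for hyperbolic conservation laws. \emph{SIAM J. Numer. Anal.} 34 (1997), 2306--2318.

\bibitem{TT} T.~Tang and Z.-H. Teng. The sharpness of Kuznetsov's $O(\sqrt{\Delta x})$ $L^1$-error estimate for monotone difference schemes. \emph{Math. Comp.} 64 (1995), 581--589.

\end{thebibliography}

\end{document}
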